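\documentclass{amsart}
\usepackage{amssymb,mathtools,float}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\g}{\mathfrak g}
\newcommand{\rr}{\mathfrak r}
\newcommand{\gRe}{\g_0^{\Re}}
\newcommand{\gIm}{\g_0^{\Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Symmetry algebras of models in $\C^3$]{Classification of polynomial models in $\C^3$ by their symmetry algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
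We determine the symmetry algebra of every holomorphically nondegenerate, Levi-degenerate polynomial model of finite Catlin multitype in $\C^3$, with a normal form for each symmetry type. All models with an exotic symmetry, the source of the failure of 2-jet determination, are constructed explicitly from a rational function of one variable. This function is an invariant of the model and can be arbitrary. The classification includes an infinite family, given by Chebyshev polynomials, that is missing from the earlier list of exotic models.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e \cite{Po} asked when two germs of real hypersurfaces in complex space are biholomorphically equivalent. At Levi nondegenerate points, Chern and Moser \cite{CM} answered this by viewing the hypersurface as a perturbation of a hyperquadric. At a degenerate point of finite Catlin multitype, the hyperquadric is replaced by a weighted homogeneous polynomial model. In $\C^3$ it has the form
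\begin{equation}\label{model}
M_P=\{(z,w)\in\C^2\times\C:\ \Im w=P(z,\bar z)\}.
\end{equation}
Kol\'a\v r, Meylan and Zaitsev \cite{KMZ} identified the kernel of the associated Chern--Moser operator with the Lie algebra $\g$ of infinitesimal symmetries of the model. This algebra always contains $W=\pd_w$ and the Euler field $E$. It may also contain \emph{exotic symmetries}, which have positive weight, do not depend on $w$, and can vanish to arbitrarily high order.

In $\C^3$, Kol\'a\v r and Meylan characterized exotic symmetries by chains of polynomials \cite{KM16} and found the possible values of $\dim\g$ \cite{KM19}. Kol\'a\v r \cite{K21} classified the models with $\dim\g\ge6$. The closest work to ours is that of Kol\'a\v r, Liczman and Meylan \cite{KLM}, who gave a table of the exotic models with $\dim\g\ge4$. Two cases were left. The first is that of exotic models with $\dim\g=3$. The chain description does not say which vector fields possess chains, and beyond monomial fields only examples were known \cite{KM17}. The second is that of models with $\dim\g\le5$ and no exotic symmetry. We settle both cases, and correct the table.

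Give $z_1,z_2$ the multitype weights $\mu_1\ge\mu_2$; homogeneity always refers to these weights. Let $F\in\C[z]$ be homogeneous of weight $d>0$ and not a proper power. Let $t\in\C[z][F^{-1}]$ be homogeneous of weight $-\nu<0$ and algebraically independent of $F$. We call $(F,t)$ an \emph{admissible pair} if the vector field $X$ on $\C^2$ defined by
\[
XF=0,\qquad Xt=i
\]
has polynomial coefficients. Put $\kappa=\max(-\ord_\ell t/\ord_\ell F)$, where $\ell$ runs over the irreducible factors of $F$.

\begin{theorem}\label{thm:exotic}
A model has an exotic symmetry if and only if, for some admissible pair,
\begin{equation}\label{nf}
P=\sum_{\substack{a,b\ge\max(1,\kappa m),\ m\ge0\\ (a+b)d-m\nu=1}}c_{abm}\,F^a\bar F^b(\Re t)^m,\qquad c_{bam}=\overline{c_{abm}},
\end{equation}
with some nonzero term having $m\ge1$. The exotic symmetries are then the real multiples of $X$, and $X$ vanishes to order exactly $(\nu+\mu_2)/\mu_1$. A nonzero symmetry with vanishing $2$-jet exists if and only if $P$ has this form with $\nu+\mu_2\ge3\mu_1$.
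\end{theorem}

Theorem \ref{thm:pairs} lists all admissible pairs. Its input is an arbitrary nonconstant rational function of one variable, together with integers subject to congruences and inequalities. No equation remains to be solved.

The second theorem covers all models. In the tables, $x_j=\Re z_j$, $\{j,k\}=\{1,2\}$, and
\[
s_\alpha=\Re(\bar z_1z_2^\alpha),\qquad s=s_1,\qquad
C_l(\zeta)=\frac{\Im\zeta^l}{\Im\zeta}=\sum_{h=0}^{l-1}\zeta^h\bar\zeta^{\,l-1-h}.
\]
Thus $C_l$ is a homogenized Chebyshev polynomial of the second kind. The letters $\Phi$ and $Q=Q(z_2,\bar z_2)$ denote real valued polynomials. We call $P$ \emph{bihomogeneous} if it is homogeneous in $(z_1,\bar z_1)$ and in $(z_2,\bar z_2)$ separately. For $0\ne\lambda\in\R^2$, we call $P$ \emph{$\lambda$-invariant} if $\lambda\cdot(I-J)=0$ for each of its monomials $z^I\bar z^J$. Monomial pairs are listed in Lemma \ref{lem:mono}, and the remaining notation is explained in Section \ref{sec:prelim}.

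\begin{theorem}\label{thm:all}
Every model is equivalent to one whose polynomial appears, up to pluriharmonic terms, in Tables \ref{t1}--\ref{t3}. Among the rows in which the model has a representative, take one with the largest entry in the column $\g$. This row gives the dimensions of $\g$ and of its graded parts. Every row is attained in this way.
\end{theorem}

\begin{table}[H]
\begin{tabular}{|r||r|c|c|c|c|l|}
\hline
Row&$\g$&$\g_t$&$\gRe$&$\gIm$&$\g_1$&$P$\\ \hline
1&10&2&1&1&1&$s_\alpha$\\
2&7&1&1&1&1&$x_1^a|z_2|^{2b}$\\
3&6&2&0&1&0&$s_{2l-1}+|z_2|^{2l}$\\
4&6&0&1&1&1&$|F|^{2a}(\Re t)^m$, monomial pair\\
5&5&2&0&0&0&$s_\alpha+Q$\\
6&5&1&1&0&0&$C_l(z_2^\alpha)\,s_\alpha$\\
7&4&1&0&0&0&$C_l(z_2^\alpha)\,s_\alpha+Q$\\
8&4&0&1&0&0&\eqref{nf}, monomial pair, a single value of $m$\\
9&4&0&0&1&0&\eqref{nf}, monomial pair, $a=b$ in all terms\\
10&3&0&0&0&0&\eqref{nf}\\ \hline
\end{tabular}
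\caption{Models with $\dim\g_c=1$. Here $\alpha,l\ge2$.}\label{t1}
\end{table}

\begin{table}[H]
\begin{tabular}{|r||r|c|c|c|c|l|}
\hline
Row&$\g$&$\g_t$&$\gRe$&$\gIm$&$\g_1$&$P$\\ \hline
11&7&0&\multicolumn{2}{c|}{$\mathfrak u(2)$, $\mathfrak u(1,1)$}&1&$(|z_1|^2\pm|z_2|^2)^l$\\
12&6&0&1&1&1&$|z_2|^{2a}s^m$\\
13&5&0&0&1&1&$\Phi(|z_2|^2,s)$\\
14&5&1&1&0&0&$C_l(z_2)\,s$\\
15&4&1&0&0&0&$C_l(z_2)\,s+Q$\\
16&4&0&1&0&0&$Q\,s^m$\\
17&3&0&0&0&0&$\Phi(z_2,\bar z_2,s)$\\ \hline
\end{tabular}
\caption{Rotations not simultaneously diagonalizable. Here $l\ge2$. Rows 12--17 also have the nilpotent rotation $iz_2\pd_{z_1}$.}\label{t2}
\end{table}

\begin{table}[H]
\begin{tabular}{|r||r|c|c|c|c|l|}
\hline
Row&$\g$&$\g_t$&$\gRe$&$\gIm$&$\g_1$&$P$\\ \hline
18&9&2&0&2&1&$|z_1|^2\pm|z_2|^{2l}$\\
19&6&3&0&1&0&$|z_1|^2\pm x_2^{l+1}$\\
20&6&3&0&1&0&$(x_1-|z_2|^2)^l$\\
21&5&2&0&1&0&$|z_1|^2+Q$\\
22&5&2&1&0&0&$x_1^ax_2^b$\\
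23&5&2&0&1&0&$(x_1^2+x_2^2)^l$\\
24&5&0&0&2&1&$\Phi(|z_1|^2,|z_2|^2)$\\
25&5&0&1&1&1&bihomogeneous and $\lambda$-invariant\\
26&4&2&0&0&0&$\Phi(x_1,x_2)$\\
27&4&1&1&0&0&$x_1^aQ$\\
28&4&1&0&1&0&$\Phi(x_j,|z_k|^2)$\\
29&4&0&0&1&1&$(\mu_1,\mu_2)$-invariant\\
30&3&1&0&0&0&$\Phi(x_j,z_k,\bar z_k)$\\
31&3&0&1&0&0&bihomogeneous\\
32&3&0&0&1&0&$\lambda$-invariant\\
33&2&0&0&0&0&arbitrary\\ \hline
\end{tabular}
\caption{The remaining models. Here $l\ge2$.}\label{t3}
\end{table}

The span of $W$ and $E$ is common to all rows. Rows 1 and 18 have $\dim\g_n=2$, and all others have $\g_n=0$.

We claim no novelty for the rows with $\dim\g\ge6$. Rows 1--9 are in \cite{KLM}, except that rows 6 and 7 appear there only for $l=2$; the models with $l\ge3$ are counterexamples to \cite[Theorem 4.1]{KLM} (see Remark \ref{rem:error}). For monomial pairs, \eqref{nf} is the formula of \cite[Section 3]{KLM}. Our proofs do not depend on that paper. The function $t$ comes from the local slice construction for locally nilpotent derivations \cite{Fr}. Reducing a homogeneous Jacobian equation to the ramification of a rational function is a device known from the plane Jacobian problem, see e.g.\ \cite{Zo}.

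Section \ref{sec:prelim} contains the background. Section \ref{sec:exotic} proves Theorem \ref{thm:exotic} and describes the admissible pairs. Sections \ref{sec:rot} and \ref{sec:tub} combine an exotic symmetry with rotations and with tubular symmetries. Section \ref{sec:rest} treats the other models and completes the proof of Theorem \ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Catlin multitype}
See \cite{C,K10} for the definition of multitype. A \emph{model} is a hypersurface \eqref{model} in which $P$ is real, has no pluriharmonic terms, and is homogeneous of weight one for the multitype weights $\frac12\ge\mu_1\ge\mu_2>0$. We always assume Levi degeneracy, that is $\mu_2<\frac12$, and holomorphic nondegeneracy. The latter means that $AP\ne0$ for every nonzero holomorphic vector field $A$ on $\C^2$.

We use two consequences of \cite{K10}. First, two models are equivalent at $0$ exactly when their polynomials differ by a homogeneous polynomial change of $z$ and a nonzero real factor. All our coordinate changes are of this kind. Second, for a nondegenerate homogeneous $P$ without pluriharmonic terms, $\mu_1\ge\mu_2$ are the multitype weights if and only if
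\begin{equation}\label{catlin}
\mu_1=\mu_2\qquad\text{or}\qquad P|_{z_2=0}\ne0 .
\end{equation}

We write $\pd_j=\pd_{z_j}$, $z_j=x_j+iy_j$, and $P\equiv P'$ if $P-P'$ is pluriharmonic. Let $V\subset\C[z]$ be the span of the coefficients of $P$ as a polynomial in $\bar z$. It is finite dimensional, graded by positive weights, and $P\in V\otimes\bar V$. Note that $AP=0$ if and only if $AV=0$.

\subsection{The symmetry algebra and its graded parts}
Put $E_0=\mu_1z_1\pd_1+\mu_2z_2\pd_2$, so that $E=w\pd_w+E_0$ and $2\Re E_0P=P$. A field is \emph{rigid} if it does not depend on $w$.

\begin{theorem}[\cite{KMZ,KM19}]\label{thm:known}
The algebra $\g$ consists of polynomial fields, and
\[
\g=\R W\oplus\g_t\oplus\g_0\oplus\g_c\oplus\g_n\oplus\g_1 .
\]
Here $\g_t$, $\g_0$, $\g_c\oplus\g_n$ and $\g_1$ are the parts with weights in $(-1,0)$, $\{0\}$, $(0,1)$ and $\{1\}$. The space $\g_t$ is rigid, $\g_c$ consists of all rigid symmetries of positive weight, and $\g_0=\R E\oplus\rr_0$ with $\rr_0$ rigid. Moreover:
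\begin{enumerate}
\item $\g_n\ne0$ exactly for the models equivalent to those in rows 1 and 18, and then $\dim\g_n=2$;
\item $\dim\g_1\le1$, with equality if and only if $BP=P$ for a field $B$ which in some multitype coordinates is $\lambda_1z_1\pd_1+\lambda_2z_2\pd_2$ with $\lambda_j\in\R$.
\end{enumerate}
\end{theorem}

Elements of $\g_t$, $\rr_0$ and $\g_c$ are called \emph{tubular symmetries}, \emph{rotations} and \emph{exotic symmetries}. A rigid field $A+h\pd_w$ is a symmetry exactly when $2\Re AP=\Im h$. We therefore identify $\rr=\g_t\oplus\rr_0\oplus\g_c$ with the graded Lie algebra of polynomial fields $A$ on $\C^2$ such that $\Re AP\equiv0$. If $A(0)=0$, then $AP$ has only mixed terms, and the condition reads $\Re AP=0$.

A rotation is \emph{real} or \emph{imaginary} if it is diagonalizable with real or imaginary eigenvalues. Every rotation $Y$ is a sum of commuting real, imaginary and nilpotent fields. These are again rotations, since they induce the corresponding parts of the operator $Y+\bar Y$ on polynomials of weight one.

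\begin{lemma}\label{lem:basic}
\textup{(a)} If $A,A'\in\rr$ are nonzero, vanish at $0$, and $A\wedge A'=0$, then $A'\in\R A$.

\textup{(b)} If $\mu_1>\mu_2$, then $\rr$ contains no field $cz_2^h\pd_1$ with $c\ne0$, $h\ge1$, and no nonzero real rotation.

\textup{(c)} $\g_1\ne0$ if and only if there is a nonzero imaginary rotation $iB$ such that $B-cE_0$ is zero or a real rotation for some $c\in\R$.
\end{lemma}

\begin{proof}
(a) Write $A'=\varphi A$ with $\varphi$ rational. Then $0=2\Re A'P=(\varphi-\bar\varphi)AP$, so $\varphi$ is a real constant.

(b) Let $P_0=P|_{z_2=0}$. The terms of lowest degree in $z_2,\bar z_2$ in $\Re(cz_2^h\pd_1P)=0$ give $\pd_1P_0=0$, contrary to \eqref{catlin}. For a diagonal real rotation, $P_0\ne0$ forces $\lambda_1=0$. Then $\lambda_2=0$, as $P$ depends on $z_2$.

(c) If $B$ is as in Theorem \ref{thm:known}, then $iB$ and $B-2E_0$ are rotations. Conversely, the stated condition gives $\Im BP=0$ and $2\Re BP=cP$. So $2BP=cP$, and $c\ne0$ by nondegeneracy.
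\end{proof}

By (b), a nonzero homogeneous tubular symmetry is either a constant field or $b\pd_2+az_2^h\pd_1$ with $b\ne0$ and $\mu_1=(h+1)\mu_2$. In particular it does not vanish at $0$, and a change of coordinates turns it into $i\pd_j$.

The next lemma is close to \cite[Lemma 4.2]{K21}. In its coordinates, $\gRe$ and $\gIm$ denote the spaces of diagonal real and diagonal imaginary rotations.

\begin{lemma}\label{lem:rot}
In suitable coordinates one of the following holds.
\begin{enumerate}
\item $\rr_0=\gRe\oplus\gIm$ and $\dim\gRe\le1$.
\item $\mu_1=\mu_2$ and $\rr_0=\R\,iz_2\pd_1\oplus\gRe\oplus\gIm$, with $\dim\gRe\le1$ and $\gIm\subset\R\,iE_0$.
\item $P$ is a multiple of $(|z_1|^2\pm|z_2|^2)^l$, and $\rr_0$ is $\mathfrak u(2)$ or $\mathfrak u(1,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rr_0$ is not solvable, then $\mu_1=\mu_2$. By Lemma \ref{lem:basic}(a), $\rr_0$ does not contain $\mathfrak{sl}(2,\C)$, so it contains a conjugate of $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$. Then $P$ is constant on the nonzero level sets of $|z_1|^2\pm|z_2|^2$, which gives (3).

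If $\rr_0$ is solvable, we may take it triangular, so that commutators are nilpotent. The real parts of the diagonals of rotations span at most a line, since $E_0\notin\rr_0$. If there is no nonzero nilpotent rotation, $\rr_0$ is a commuting family of diagonalizable fields, and (1) holds.

Otherwise $\mu_1=\mu_2$, and by Lemma \ref{lem:basic}(a) the nilpotent rotations form a line, say $\R\,iz_2\pd_1$. A rotation with diagonal $(\lambda_1,\lambda_2)$ acts on this line by $\lambda_2-\lambda_1$, which must be real. Hence imaginary rotations are multiples of $iE_0$. Diagonalizing one real rotation by $z_1\mapsto z_1+cz_2$ gives (2).
\end{proof}

\section{Exotic symmetries and rational functions}\label{sec:exotic}

\subsection{Admissible pairs}
Write $\mu_1/\mu_2=n_1/n_2$ in lowest terms and put $\xi=z_1^{n_2}/z_2^{n_1}$. The irreducible homogeneous polynomials $\ell$ are, up to scalars, $z_1$, $z_2$ and $z_1^{n_2}-cz_2^{n_1}$ with $c\ne0$. They correspond to the values of $\xi$ in $\mathbb P^1$. Rational functions of weight zero are the rational functions of $\xi$. For such a function $R$, nonconstant, put
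\[
e_\ell=\ord_\ell R,\qquad
r_\ell=\begin{cases}\ord_\ell\bigl(R-R|_{\ell=0}\bigr)&\text{if }e_\ell=0,\\ 0&\text{if }e_\ell\ne0.\end{cases}
\]

\begin{lemma}\label{lem:kernel}
Let $F$ be a nonconstant homogeneous polynomial which is not a proper power, and let $X\ne0$ be a rational field with $XF=0$. Every homogeneous rational function $f$ with $Xf=0$ has the form $cF^h$, $h\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $f\ne0$. Some product $f^aF^b$ with $a>0$ has weight zero. It is annihilated by $X$ and $E_0$, which are generically independent since $XF=0\ne E_0F$. So it is constant. The multiplicities of the factors of $F$ have no common divisor, hence $a$ divides $b$.
\end{proof}

\begin{theorem}\label{thm:pairs}
Choose a nonconstant rational function $R(\xi)$ and coprime positive integers $k,n$. Choose integers $f_\ell\ge0$, almost all zero and with greatest common divisor $1$, such that
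\begin{enumerate}
\item $n$ divides $kf_\ell-e_\ell$ for every $\ell$;
\item $kf_\ell\ge e_\ell+nr_\ell$ whenever $f_\ell>0$;
\item $(e_\ell,r_\ell)$ is $(0,1)$ or $(n,0)$ whenever $f_\ell=0$.
\end{enumerate}
Then $F=\prod\ell^{f_\ell}$ and $t=(R/F^k)^{1/n}$ form an admissible pair with $\nu/d=k/n$. Up to a constant factor in $F$, every admissible pair arises in this way.
\end{theorem}

\begin{proof}
Given an admissible pair, write $\nu/d=k/n$ in lowest terms. Then $R=t^nF^k$ is nonconstant of weight zero. So it suffices to decide which data $(R,k,n,f_\ell)$ give admissible pairs.

Condition (1) says that $t$ is rational, with $\tau_\ell:=\ord_\ell t=(e_\ell-kf_\ell)/n$. Further, $t\in\C[z][F^{-1}]$ if and only if $\tau_\ell\ge0$ whenever $f_\ell=0$.

The field $X$ is rational and homogeneous, so its poles lie along curves $\ell=0$. Near a generic point of such a curve, choose coordinates $(\sigma,y)$ in which $E_0=\pd_\sigma$ and the curve is $y=0$. Adding a function of $y$ to $\sigma$, we get $F=e^{d\sigma}y^{f_\ell}$ and $R=R(y)$. The equations $XF=0$ and $XR=inR/t$ give
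\[
X=\frac{inR}{t\,yR'(y)}\Bigl(y\pd_y-\frac{f_\ell}{d}\,\pd_\sigma\Bigr).
\]
The scalar factor has order $-\tau_\ell-r_\ell$. If $f_\ell>0$, then $X$ is regular exactly when $\tau_\ell+r_\ell\le0$, which is (2). If $f_\ell=0$, it is regular exactly when $\tau_\ell+r_\ell\le1$. Together with $\tau_\ell\ge0$, this is (3).
\end{proof}

The function $R$ has a pole along some $\ell$. By (3) this $\ell$ divides $F$, and $r_\ell=0$, $-\tau_\ell/f_\ell>k/n$. Hence $\kappa>\nu/d$. The local formula also shows that
\begin{equation}\label{GX}
X=G\,X_0,\qquad X_0=\frac{\prod_{\ell\mid F}\ell}{F}\,(F_{z_1}\pd_2-F_{z_2}\pd_1),
\end{equation}
where $G=c\prod_{\ell\mid F}\ell^{-\tau_\ell-r_\ell}$ is a \emph{nonconstant} polynomial.

\begin{lemma}\label{lem:nil}
For an admissible pair, the polynomials annihilated by a power of $X$ are spanned by the functions $F^at^m$ with $m\ge0$ and $a\ge\kappa m$.
\end{lemma}

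\begin{proof}
These functions are polynomials by the definition of $\kappa$, and $X^{m+1}$ annihilates them. Conversely, let $f\in\C[z][F^{-1}]$ be homogeneous with $X^{m+1}f=0$. By Lemma \ref{lem:kernel}, $X^mf=cF^a$, so a suitable multiple of $F^at^m$ can be subtracted from $f$ to lower $m$. By induction, $f=\sum_mc_mF^{a_m}t^m$, where $a_md-m\nu$ is the weight $\delta$ of $f$. Choose $\ell$ attaining the maximum $\kappa$. Then
\[
\ord_\ell(F^{a_m}t^m)=f_\ell\,(a_m-\kappa m)=f_\ell\bigl(\delta/d-m(\kappa-\nu/d)\bigr)
\]
is strictly decreasing in $m$. So poles of different terms cannot cancel. If $f$ is a polynomial, each nonzero term has $a_m\ge\kappa m$.
\end{proof}

\subsection{The normal form}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
If $P$ has the form \eqref{nf}, then $\Re XP=0$, so $X\in\g_c$.

Conversely, let $A\in\g_c$ be nonzero and homogeneous. From $AP=-\bar AP$ we get $AV\subset V$. As $A$ raises weights, it is nilpotent on $V$, and $AV\ne0$ by nondegeneracy. Take such a field $X$ of the highest possible weight $\nu$. There is a homogeneous $U\in V$ with $XU\ne0$ and $X^2U=0$. The polynomial $XU$ is nonconstant, so it equals $F^h$ with $h\ge1$ and $F$ not a proper power. Then $(F,\,iU/F^h)$ is an admissible pair with vector field $X$.

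By Lemma \ref{lem:nil}, $P$ is a combination of products $F^at^m\bar F^b\bar t^{\,m'}$ with $a\ge\kappa m$ and $b\ge\kappa m'$. In the independent variables $F,t,\bar F,\bar t$, the equation $\Re XP=0$ reads $(\pd_t-\pd_{\bar t})P=0$. So $P$ is a polynomial in $F,\bar F,\Re t$. Each term $F^a\bar F^b(\Re t)^m$ contains $F^at^m\bar F^b$ and $F^a\bar F^b\bar t^{\,m}$, and no other term does. Thus $a,b\ge\kappa m$. The absence of pluriharmonic terms gives $a,b\ge1$, and $XP\ne0$ gives a term with $m\ge1$. This proves \eqref{nf}.

Next we recover the equality $\g_c=\R X$ of \cite{KM16}. A nonzero homogeneous $A\in\g_c$ commutes with $X$, by the maximality of $\nu$. So $AF=cF^{h'}$ with $h'\ge2$, by Lemma \ref{lem:kernel}. Since $A$ is nilpotent on $F^h\in V$, we have $c=0$. Hence $A\wedge X=0$, and Lemma \ref{lem:basic}(a) applies.

The order of $X$ is clear if $\mu_1=\mu_2$. Let $\mu_1>\mu_2$. Each term of \eqref{nf} vanishes on $\{F=0\}$, because $F^at^{m'}$ does so whenever $a>\kappa m'$. By \eqref{catlin},
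\begin{equation}\label{z2}
z_2\nmid F\qquad\text{if }\mu_1>\mu_2 .
\end{equation}
If $Xz_2$ vanished on the axis $z_2=0$, then $XF=0$ would make $X$ vanish there, contrary to $Xt=i$. So $Xz_2$ contains a pure power of $z_1$. Its exponent is $(\nu+\mu_2)/\mu_1$, and by homogeneity no term of $X$ has lower degree.

Finally, nonzero homogeneous symmetries of weight at most $0$ have nonzero $1$-jet, by Lemma \ref{lem:basic}(b). A nonrigid homogeneous symmetry $Z$ of positive weight has $[W,Z]\ne0$ of weight at most $0$, so its $2$-jet is nonzero. Hence only elements of $\g_c$ can have vanishing $2$-jet.
\end{proof}

\begin{remark}
Every sum \eqref{nf} with a nonzero term having $m\ge1$ is holomorphically nondegenerate. Indeed, $XP\ne0$, so $V$ contains two independent functions $U$ and $XU$ as above. The sum therefore defines a model as soon as \eqref{catlin} holds.
\end{remark}

\subsection{Equivalence and examples}
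The model determines $X$ up to a real factor. By Lemma \ref{lem:kernel}, the pair is then unique up to
\begin{equation}\label{gauge}
F\mapsto cF,\qquad t\mapsto rt+c'F^{-k},
\end{equation}
where $c\in\C^*$, $r\in\R^*$, $c'\in\C$, and $c'=0$ unless $n=1$. The pair determines the coefficients $c_{abm}$. So two normal forms define equivalent models exactly when they are related by a homogeneous change of $z$, a substitution \eqref{gauge} and a real factor. In particular, $R$ is an invariant of the model, up to a M\"obius transformation of $\xi$ and an affine transformation of its values.

\begin{corollary}
Every nonconstant rational function is the invariant $R$ of an exotic model with $\dim\g=3$.
\end{corollary}

\begin{proof}
Take equal weights. Choose at least three points of $\mathbb P^1$, including all zeros, poles and critical points of $R$. Put $f_\ell=1$ at these points and $f_\ell=0$ elsewhere. Theorem \ref{thm:pairs} applies with $n=1$ and $k$ large. Let $P=|F|^{2a}\Re t$ with $a\ge\kappa$, and scale the weights so that $P$ has weight one. As $F$ has at least three distinct factors, Theorems \ref{thm:rot} and \ref{thm:tub} below give $\dim\g=3$.
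\end{proof}

\begin{example}
Take $R=z_2/(z_1+z_2)$, $(k,n)=(1,2)$ and $F=z_1^2z_2(z_1+z_2)$. Then $t=1/(z_1^2+z_1z_2)$ and $\kappa=1$. The term $|F|^2\Re t$ gives
\begin{gather*}
\Im w=|z_1z_2|^2\,\Re(z_1^2+z_1z_2),\\
X=\tfrac i2(z_1+z_2)\bigl((3z_1z_2+2z_2^2)\pd_2-(z_1^2+2z_1z_2)\pd_1\bigr).
\end{gather*}
This model of degree $6$ has $\dim\g=3$ and fails 2-jet determination. The nonmonomial example of \cite{KM17} has degree $15$. It corresponds to $F=z_1^3z_2^5(z_1-z_2)$, $(k,n)=(1,3)$ and $R$ a multiple of $(z_1-z_2)/z_2$.
\end{example}

\section{Exotic symmetries and rotations}\label{sec:rot}

This section rederives the results of \cite[Section 3]{KLM} from the normal form.

\begin{lemma}\label{lem:mono}
Let $(F,t)$ be admissible, with $F$ a monomial. After rescaling the coordinates and a substitution \eqref{gauge} with $r=1$, it is one of the \emph{monomial pairs}
\begin{enumerate}
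\item[(I)] $F=z_1^pz_2^q$, $t=z_1^{-\alpha}z_2^{-\beta}$, with $p,q\ge1$ coprime, $\alpha,\beta\ge0$, $\alpha q\ne\beta p$;
\item[(II)] $F=z_k$, $t=z_jz_k^{-\alpha}$, with $\{j,k\}=\{1,2\}$ and $\alpha\mu_k>\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{GX}, either $X=cz_k^\alpha\pd_j$, which gives (II), or $X=cz_1^\alpha z_2^\beta L$ with $L=qz_1\pd_1-pz_2\pd_2$. In the second case, if $\alpha q\ne\beta p$, then $X(z_1^{-\alpha}z_2^{-\beta})$ is a nonzero constant, which gives (I). If $\alpha q=\beta p$, then $u=z_1^\alpha z_2^\beta t$ is a rational function of $\xi$ with $Lu$ a nonzero constant. Then $\xi\,du/d\xi$ is a nonzero constant, which is impossible.
\end{proof}

\begin{theorem}\label{thm:rot}
Let $M_P$ have an exotic symmetry. Then case \textup{(1)} of Lemma \ref{lem:rot} holds. If $\rr_0\ne0$, the pair may be taken monomial in coordinates in which $\rr_0$ is diagonal. For a monomial pair:
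\begin{enumerate}
\item[(a)] a nonzero diagonal real rotation exists if and only if a single value of $m$ occurs in \eqref{nf};
\item[(b)] a nonzero diagonal imaginary rotation exists if and only if $a=b$ in all terms.
\end{enumerate}
Each of these rotations is unique up to a real factor. Finally, $\g_1\ne0$ if and only if $\gRe$ and $\gIm$ are both nonzero.
\end{theorem}

\begin{proof}
For $Y\in\rr_0$ we have $[Y,X]\in\R X$. Hence $XYF=0$ and $YF=\lambda F$ for some $\lambda\in\C$. The character $Y\mapsto\lambda$ is injective, by Lemma \ref{lem:basic}(a). So $\rr_0$ is commutative and has no nonzero nilpotent element, which is case (1).

A nonzero rotation cannot equal $cE_0$, because $[cE_0,X]=c\nu X$ would force $c\in\R$. So if $\rr_0\ne0$, then $\rr_0$ and $E_0$ span all diagonal fields over $\C$. Their common eigenvector $F$ is a monomial.

For a monomial pair, a diagonal field $Y$ is determined by the numbers $\lambda,\sigma$ in $YF=\lambda F$ and $Yt=\sigma t$, and these are arbitrary. Since $[Y,X]=-\sigma X$, a rotation has $\sigma\in\R$. For real $\sigma$, the field $Y$ is a rotation exactly when
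\[
a\lambda+b\bar\lambda+m\sigma=0
\]
for all terms of \eqref{nf}. If $Y$ is imaginary, then $\sigma=0$ and the condition is $a=b$. If $Y$ is real, a nonzero solution exists exactly when all vectors $(a+b,m)$ are proportional. In view of $(a+b)d-m\nu=1$, this means that they coincide.

The imaginary rotation annihilates $t$ and $E_0$ does not. Lemma \ref{lem:basic}(c) now gives the last claim.
\end{proof}

\section{Exotic and tubular symmetries}\label{sec:tub}

\begin{lemma}\label{lem:cheb}
Let $P=\Phi(z_k,\bar z_k,\Re\bar z_jz_k^\alpha)$, $\alpha\ge1$, define a model with a nonzero tubular symmetry in $\C\pd_j$. Then $\mu_1=\mu_2$ and, after rescaling and renumbering the variables,
\begin{equation}\label{cheb}
P=C_l(z_2^\alpha)\,s_\alpha+Q(z_2,\bar z_2),\qquad l\ge1 .
\end{equation}
Conversely, \eqref{cheb} admits $i\pd_1$, and it admits all of $\C\pd_1$ if and only if $l=1$.
\end{lemma}

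\begin{proof}
Rescaling both variables, we may assume that the symmetry is $i\pd_j$ while keeping the form of $P$. Put $\zeta=z_k^\alpha$, and let $\Phi'$ be the derivative of $\Phi$ in its last argument. It is nonzero by nondegeneracy. For some homogeneous holomorphic $h$,
\[
\pd P/\pd y_j=\Phi'\,\Im\zeta=\Im h .
\]
On each complex line $z_k=\text{const}\in\R$ the function $h$ is real, hence constant. So $h=cz_k^N$ with $c\in\R^*$. Since $\Im h$ also vanishes at $z_k=e^{i\pi/\alpha}$, we have $N=l\alpha$. Therefore $\Phi'=c\,C_l(\zeta)$, which gives \eqref{cheb}.

We have $\mu_j+l\alpha\mu_k=1$. If the weights differed, \eqref{catlin} would force $k=1$. As $1/\mu_1$ is an integer, $\mu_2=1-l\alpha\mu_1$ would be a positive multiple of $\mu_1$, which is absurd.

For the converse, $\pd P/\pd y_1=\Im\zeta^l$ is pluriharmonic. The full line $\C\pd_1$ lies in $\g_t$ exactly when $2\pd_1P=\bar\zeta\,C_l(\zeta)$ is pluriharmonic, that is, when $l=1$.
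\end{proof}

\begin{theorem}\label{thm:tub}
If $\g_c\ne0$ and $\g_t\ne0$, then $\mu_1=\mu_2$, and in suitable coordinates one of the following holds.
\begin{enumerate}
\item $F=z_2$, $\g_t\subset\C\pd_1$, and $P$ is given by \eqref{cheb} with $\alpha\ge2$.
\item $F=z_1^pz_2^q$, $t=1/z_1$, $\g_t=\R\,i\pd_1$, and $P=x_1^a|z_2|^{2b}$ with $a:b=p:q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T\in\g_t$ be nonzero and homogeneous.

\textbf{Case I:} $[T,X]=0$. Then $TF$ is annihilated by $X$ and has weight less than $d$, so it is constant. If $TF\ne0$, then $F$ has a nonzero linear part and can be taken as a coordinate. If $TF=0$, the same conclusion follows by straightening $T$. So $F=z_k$ and $X=iz_k^\alpha\pd_j$ with $\alpha\ge1$.

The coefficient $Tz_j$ has weight less than $\mu_j$, so it does not involve $z_j$. Thus $0=[T,X]z_j=i\alpha z_k^{\alpha-1}Tz_k$, and $T\in\C\pd_j$. By \eqref{nf}, Lemma \ref{lem:cheb} applies. The weights are therefore equal and $P$ has the form \eqref{cheb}, with $\alpha\ge2$ since $\nu>0$.

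\textbf{Case II:} $[T,X]\ne0$. The bracket has weight less than $\nu$, hence at most $0$, since $\g_c=\R X$. In particular $\nu\le\mu_1$.

Suppose first that $\mu_1>\mu_2$. By Case I, no nonzero homogeneous tubular symmetry commutes with $X$. By \eqref{z2}, the weight of each factor $\ell$ of $F$ is a positive multiple of $\mu_1$. Let $\Sigma$ be the sum of the weights of the distinct factors. In \eqref{GX}, $G$ has weight at least $\mu_1$ and $X_0$ has weight $\Sigma-\mu_1-\mu_2$. So $\Sigma\le\nu+\mu_2<2\mu_1$. Hence we may take $F=z_1$, and $\nu\le\mu_1$ gives $X=iz_1\pd_2$.

If $T\in\C\pd_1$, then $[T,X]\in\C\pd_2$ is tubular and commutes with $X$, a contradiction. So $T=b\pd_2+az_2^h\pd_1$ with $a\ne0$, and
\[
Y=[T,X]=ia\,(z_2^h\pd_2-hz_1z_2^{h-1}\pd_1).
\]
Its weight is $(h-1)\mu_2\le0$, so $h=1$. Now $[Y,X]=-2iaX$ shows that $ia$ is real. Thus $Y$ is a real rotation, contrary to Lemma \ref{lem:basic}(b).

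So $\mu_1=\mu_2$. Then $X$ is quadratic and $Y=[T,X]$ is a nonzero rotation. By Theorem \ref{thm:rot} we may take the pair monomial and $Y$ diagonal. Type (II) would make $Y$ nilpotent. Hence, up to numbering, $F=z_1^pz_2^q$, $t=1/z_1$, $\kappa=1/p$ and
\[
X=-iz_1\bigl(z_1\pd_1-\tfrac pqz_2\pd_2\bigr).
\]
For $T=c_1\pd_1+c_2\pd_2$ we get
\[
Y=-ic_1\bigl(2z_1\pd_1-\tfrac pqz_2\pd_2\bigr)+ic_2\tfrac pq\,z_1\pd_2 .
\]
So $c_2=0$, and $ic_1\in\R$ because $Yt=2ic_1t$. We may normalize $YF=pF$ and $Yt=-2t$. All terms of \eqref{nf} then satisfy $(a+b)p=2m$. Since $a,b\ge m/p$, we obtain $a=b=m/p$. By homogeneity there is a single term, a multiple of $x_1^{pa}|z_2|^{2qa}$.

In Case I the polynomial $F$ is linear and in Case II it is not. So all nonzero tubular symmetries fall under the same case, which gives the statements on $\g_t$.
\end{proof}

We can now derive Table \ref{t1}, working in coordinates in which $\rr_0$ is diagonal. If $\g_t=0$, Theorem \ref{thm:rot} gives rows 4, 8, 9 and 10. Case (2) of Theorem \ref{thm:tub} is row 2. In case (1), the two summands of \eqref{cheb} are the parts of \eqref{nf} with $m=1$ and $m=0$. So there is a real rotation exactly when $Q=0$. There is an imaginary rotation exactly when $l=1$ and $Q$ is a multiple of $|z_2|^{\alpha+1}$. With Lemma \ref{lem:cheb}, this gives rows 1, 3, 5, 6 and 7.

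\begin{remark}\label{rem:error}
In rows 6 and 7, $\alpha$ is the order of $X$ and $l\alpha+1$ is the type, so $l$ is an invariant. Thus the model
\[
\Im w=(z_2^4+|z_2|^4+\bar z_2^4)\,\Re(\bar z_1z_2^2),
\]
which has $l=3$ and admits $iz_2^2\pd_1$ and $i\pd_1$, is not equivalent to any model in \cite[Theorem 4.1]{KLM}. Lemma 4.5 of that paper asserts that a real multiple $\varphi\Im\zeta$ is pluriharmonic only when $\varphi$ is constant or proportional to $\Re\zeta$. This overlooks $\varphi=C_l(\zeta)$ with $l\ge3$.
\end{remark}

\section{Models without exotic symmetries}\label{sec:rest}

From now on $\g_c=0$. Once $\rr$ is known, $\g_n$ and $\g_1$ are given by Theorem \ref{thm:known} and Lemma \ref{lem:basic}(c), so we only determine $\rr$.

\subsection{Nondiagonalizable rotations}
In case (3) of Lemma \ref{lem:rot}, $\g_t$ is invariant under $\rr_0$, so it is $0$ or $\C^2$. The latter would make both $\pd_jP$ antiholomorphic and $P$ quadratic. This is row 11.

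In case (2), put $X=iz_2\pd_1$, $F=z_2$ and $t=z_1/z_2$, so that $\nu=0$ and $\kappa=1$. The monomials in $z$ are the functions $F^at^m$ with $a\ge m\ge0$. The derivation of \eqref{nf} and the proof of Theorem \ref{thm:rot}(a),(b) apply unchanged. Thus $P=\Phi(z_2,\bar z_2,s)$. A real rotation exists exactly when $P=Qs^m$, and an imaginary one exactly when $P=\Phi(|z_2|^2,s)$. If $\g_t=0$, we obtain rows 12, 13, 16 and 17.

Let $T=c_1\pd_1+c_2\pd_2\in\g_t$ be nonzero. Since $[T,X]=ic_2\pd_1$, the space $\g_t$ meets $\C\pd_1$ nontrivially. By Lemma \ref{lem:cheb}, $P=C_l(z_2)s+Q$, and $l\ge2$ by Levi degeneracy. The coefficient of the mixed monomial $\bar z_1z_2^{l-1}$ in $2\Re TP$ is $\frac12(lc_2+\bar c_2)$, so $c_2=0$. Hence $\dim\g_t=1$. There is no imaginary rotation, and there is a real one exactly when $Q=0$. These are rows 14 and 15.

\subsection{Diagonal rotations and tubular symmetries}
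Assume case (1) of Lemma \ref{lem:rot} and $\g_t\ne0$. If $i\pd_j\in\g_t$, integrating the pluriharmonic function $\pd P/\pd y_j$ gives $P\equiv\Phi(x_j,z_k,\bar z_k)$.

If both $i\pd_1$ and $i\pd_2$ lie in $\g_t$, then $P\equiv\Phi(x_1,x_2)$. Indeed, once $y_1$ is removed, the $y_2$-derivative is pluriharmonic and independent of $y_1$. It therefore equals $cx_1+\Im h(z_2)$, where $c=0$ because $\mu_1+\mu_2<1$. So $y_2$ can be removed as well.

\smallskip
\textbf{Case I:} $\C\pd_j\subset\g_t$ in some coordinates. Then $\pd_jP$ is pluriharmonic, hence antiholomorphic, and
\[
P=c|z_j|^2+\Re(b\bar z_jz_k^\alpha)+Q(z_k,\bar z_k).
\]
If $c=0$, Lemma \ref{lem:cheb} gives equal weights, and $ibz_k^\alpha\pd_j$ is exotic. So $c\ne0$ and $j=1$. Completing the square, we get $P=|z_1|^2+Q(z_2,\bar z_2)$.

All rotations are imaginary and commute with $iz_1\pd_1$, so they are diagonal. There is a second one exactly when $Q$ is a multiple of $|z_2|^{2l}$. A tubular symmetry $b\pd_2+az_2^h\pd_1$ must have $a=0$, since $\bar z_1z_2^h$ is a mixed term. It exists exactly when $Q\equiv\pm x_2^{l+1}$ after rescaling. Since $\C\pd_2\not\subset\g_t$, it is unique up to a real factor and excludes the second rotation. These are rows 18, 19 and 21.

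\smallskip
\textbf{Case II:} Case I fails, $\mu_1>\mu_2$, and the part of $\g_t$ of weight $-\mu_2$ has dimension two. This part consists of fields
\[
T_c=c\pd_2+(\beta c+\gamma\bar c)z_2^h\pd_1,\qquad c\in\C .
\]
A change of $z_1$ removes $\beta$, and $\gamma\ne0$ since Case I fails. We have $[T_1,T_i]=-2ih\gamma z_2^{h-1}\pd_1$, so $h=1$ by Lemma \ref{lem:basic}(b). Thus $\mu_1=2\mu_2$. Rescale so that $\gamma=2$. Then $\g_t$ is spanned by $i\pd_1$ and the $T_c$, and their flows preserve $\varrho=x_1-|z_2|^2$.

Put $l=1/\mu_1$. Since $i\pd_1\in\g_t$, there is a real $r$ such that $P'=P-r\varrho^l$ is harmonic on the axis $z_2=0$. There $P'_{z_1\bar z_1}=0$. Also $P'_{z_1\bar z_2}=0$ on the axis, because its weight $(2l-3)\mu_2$ is not a multiple of $\mu_1$. The flows of the $T_c$ preserve $\pd\bar\pd P'$ and $\pd_1$, and they move any point to the axis. Hence both derivatives vanish everywhere, and $P'\equiv Q(z_2,\bar z_2)$. The function $Q_{z_2\bar z_2}$ is translation invariant and of positive weight, so it is zero. Therefore $P\equiv r\varrho^l$.

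Rotations are imaginary and commute with $iz_2\pd_2$, so they are diagonal. The field $iz_1\pd_1$ is not a rotation, since Case I fails. This is row 20.

\smallskip
\textbf{Case III:} Cases I and II fail, and $\dim\g_t\ge2$. Then $\g_t$ is a totally real plane if $\mu_1=\mu_2$, and has one generator of each weight otherwise. So we may take $\g_t=\R\,i\pd_1\oplus\R\,i\pd_2$ and $P\equiv\Phi(x_1,x_2)$.

Rotations preserve $\g_t$. If $\mu_1>\mu_2$, they have real eigenvalues and so vanish. If $\mu_1=\mu_2$, a rotation $Y$ has a real matrix. Then $\Re Y\Phi$ is a pluriharmonic function of $x$, homogeneous of degree at least three, hence zero. After a real linear change, a nonzero real rotation gives $\Phi=cx_1^ax_2^b$, and a nonzero imaginary one gives $\Phi=c(x_1^2+x_2^2)^l$. In both cases the real linear fields annihilating $\Phi$ form a line. These are rows 22, 23 and 26.

\smallskip
\textbf{Case IV:} $\g_t=\R T$. We can arrange that $T=i\pd_j$ and $\rr_0$ is diagonal. For equal weights, this holds because $T$ is a common eigenvector of $\rr_0$. For unequal weights, diagonalize $\rr_0$ first. Its elements are imaginary and so commute with $T$, whereas no nonzero diagonal field commutes with $b\pd_2+az_2^h\pd_1$ if $ab\ne0$.

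Now $P\equiv\Phi(x_j,z_k,\bar z_k)$. An imaginary rotation commutes with $T$, so it is a multiple of $iz_k\pd_k$. Averaging over it gives $P\equiv\Phi(x_j,|z_k|^2)$. A real rotation forces equal weights and makes $P$ bihomogeneous. Taking the corresponding component of $\Phi$ gives $P\equiv x_1^aQ$, up to numbering. Both rotations together would give the exotic model of row 2. These are rows 27, 28 and 30.

\subsection{Diagonal rotations only}
Let $\g_t=0$. A diagonal real rotation exists exactly when $P$ is bihomogeneous. The field $i(\lambda_1z_1\pd_1+\lambda_2z_2\pd_2)$ is a rotation exactly when $P$ is $\lambda$-invariant. Lemma \ref{lem:basic}(a) excludes $(\dim\gRe,\dim\gIm)=(1,2)$. The value $(0,2)$ gives row 24, $(1,1)$ gives row 25, $(1,0)$ gives row 31, and $(0,0)$ gives row 33. The value $(0,1)$ gives row 29 if $\gIm=\R\,iE_0$, and row 32 otherwise.

\subsection{End of the proof of Theorem \ref{thm:all}}
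We have placed every model in a row that gives exactly its symmetry algebra. Conversely, every model in a row has at least the symmetries listed there, as exhibited above. This proves the rule for choosing the row.

It remains to see that every row is attained. Rows 1--4, 6, 11, 12, 14, 18--20, 22 and 23 have no continuous parameters, and the arguments above compute their algebras. In row 4, take a pair of type (I) with $\alpha,\beta\ge1$. Row 3 differs from row 1 because $z_1\mapsto z_1+cz_2$ changes $Q$ only by $\Re(\bar c\bar z_2z_2^\alpha)$. The models of rows 18--20, 22 and 23 are not in Tables \ref{t1} and \ref{t2}, where $\dim\g_t\ge2$ only occurs with equal weights and $\g_t$ a complex line.

For the other rows we count parameters. Let $\rho$ be the listed dimension of $\rr$, and note that equivalences depend on at most $9$ real parameters. Rows 5 and 21 have $\rho=3$ and arbitrarily many parameters, while rows with $\rho>3$ have none. So these two rows are attained.

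The rows left have $\rho\le2$. Take equal weights $1/D$, with $D$ large and suitably divisible. Each of these rows contains a linear family of dimension at least $cD^{3-\rho}$, for a fixed $c>0$, whose generic member is nondegenerate. (Use $X=iz_2^2\pd_1$ in rows 7--10, $\lambda=(1,1)$ in row 25 and $\lambda=(1,0)$ in row 32.) The rows with larger $\rho$, apart from row 5, form countably many families with $O(D^{2-\rho})$ parameters. For row 10, note that $X$ has $O(D)$ coefficients and that \eqref{nf} has $O(D^2)$ terms.

Row 5 has $O(D)$ parameters, so it matters only for $\rho=2$. Its algebra $\rr=\C\pd_1\oplus\R X$ contains no rotation and no totally real plane of tubular symmetries, and it does not occur in row 7 by Lemma \ref{lem:cheb}. Hence a generic member of each family has exactly the listed symmetries. \qed

\end{document}
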